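# Quasi-isometry and mutual embeddability in extension graphs: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casals-Ruiz stated that, for triangle-built graphs, atomic graphs and $n$-trees, two right-angled Artin groups are quasi-isometric if and only if each defining graph embeds in the extension graph of the other. We give a short proof of "only if" for all three classes, and of "if" for atomic graphs and trees. We show by examples that "if" is false in the remaining cases. The main simplification is a shortest-path argument for the rigidity of atomic graphs.

## 1. Introduction

Let $A(\Gamma)$ be the right-angled Artin group of a finite simple graph $\Gamma$. The *extension graph* $\Gamma^e\supset\Gamma$ of Kim and Koberda [KK] has the conjugates of the generators as its vertices. Distinct vertices are adjacent when they commute.

We identify vertex sets with the subgraphs they induce. An *embedding* is an isomorphism onto an induced subgraph, and $\Delta<\Gamma^e$ means that one exists. Consider two conditions:

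* **(Q)** $A(\Delta)$ and $A(\Gamma)$ are quasi-isometric.
* **(E)** $\Delta<\Gamma^e$ and $\Gamma<\Delta^e$.

We consider three classes of graphs. No graph in these classes has an induced square.

* A graph is *triangle-built* if it has no induced square and no induced path on four vertices.
* A graph is *atomic* if it is connected, has all valences at least 2, has no cycle of length less than 5, and stays connected when any closed star $\operatorname{st}(v)$ is deleted.
* The *$n$-trees* ($n\ge1$) form the smallest class that contains the complete graph $K_{n+1}$ and is closed under gluing two members along an $n$-clique.

The main theorem of Casals-Ruiz [CR, Theorem 2] states that (Q) and (E) are equivalent within each class. **As stated, that theorem is false.** We prove every one of its implications that holds, and refute the others.

**Theorem.** *Let $\Delta$ and $\Gamma$ be both triangle-built, both atomic, or both $n$-trees.*

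**(a)** *(Q) implies (E).*

**(b)** *(E) implies (Q) for atomic graphs and for $1$-trees. For atomic graphs, (E) even implies that the image of every embedding $\Delta\to\Gamma^e$ is a conjugate of $\Gamma$.*

**(c)** *(E) does not imply (Q) for triangle-built graphs, even connected ones, nor for $n$-trees for any $n\ge2$.*

### Previous work and what is new

Parts (a) and (b) are due to Casals-Ruiz [CR], and I know of no other proof covering them. Huang [H] obtains (Q) ⇒ (E) when one of the groups has finite outer automorphism group. Bader, Bensaid and Petyt [BBP] obtain embeddings of extension graphs from quasi-isometric embeddings, under additional hypotheses on the graphs.

The hardest part of [CR] is the atomic case of (b). It uses a lexicographically minimal spanning tree, complexity vectors for marked cycles, an order on unions of cycles, and a double induction. A further argument, using the Kim–Koberda subgroup theorem, passes from self-embeddings to mutual embeddings. The $n$-tree case uses iterated doublings along stars.

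This paper contributes the following.

1. Section 3 replaces the whole atomic argument by one extremal argument, which treats mutual embeddings directly.
2. One short gluing lemma constructs the embeddings for both triangle-built graphs and $n$-trees. Neither doublings nor subgroup theorems are needed.
3. Part (c) is, to my knowledge, new. So is Proposition 7, which says exactly when $\Delta<\Gamma^e$ for $n$-trees.

Some of the ideas are borrowed. That stars separate $\Gamma^e$, and Lemma 2(3), are in [KK]; we reprove what we need. Shortening a cycle through a star, and the induction scheme for triangle-built graphs, appear in [CR]. Growing a graph by ears goes back to Whitney.

### Results quoted

We use two standard facts. A *letter* is a generator or its inverse, and a *reduced* word is a shortest word for its element.

* **(F1)** [HM] Any word can be reduced by swapping adjacent commuting letters and cancelling inverse pairs. Two reduced words for the same element differ by swaps.
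* **(F2)** [S; KK, §3] The centraliser of a generator $v$ is $\langle\operatorname{st}(v)\rangle$. Two commuting vertices of $\Gamma^e$ are simultaneously conjugate into $\Gamma$.

To turn (Q) into combinatorics we use the same classification results as [CR]. None of them mentions extension graphs.

* **(Q1)** [BKS] Atomic graphs satisfying (Q) are isomorphic.
* **(Q2)** [KKL; H, Theorem 2.9] Let each of $\Delta',\Gamma'$ be empty or disconnected. If $\mathbb Z^m\times A(\Delta')$ and $\mathbb Z^k\times A(\Gamma')$ are quasi-isometric, then $m=k$ and $A(\Delta')$ is quasi-isometric to $A(\Gamma')$.
* **(Q3)** [PW, Theorem 0.4] If (Q) holds, the group of each component of $\Delta$ with at least two vertices is quasi-isometric to the group of some component of $\Gamma$.
* **(Q4)** [BJN, Theorem 1.1] The classification for $n$-trees, stated in Section 4.

## 2. The sides of a star

Each $x\in\Gamma^e$ is conjugate to a unique generator $\pi(x)$, as one sees by abelianising. Call $g$ a *conjugator* of $x$ if $x=g\pi(x)g^{-1}$, and let $\|x\|$ be the least length of a conjugator. By (F2), commuting vertices have a common conjugator, and $\pi:\Gamma^e\to\Gamma$ maps edges to edges.

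Say that $g$ *begins with* a letter $s$ if some reduced word for $g$ does. Put

$$W_s=\{x\in\Gamma^e : x\text{ does not commute with }s\text{, and some conjugator of }x\text{ begins with }s\}.$$

**Lemma 1.** *Let $v$ be a generator and $s=v^{\pm1}$.*

1. *If $x\in W_s$, then every conjugator of $x$ begins with $s$. Hence $x\notin\Gamma$ and $\|s^{-1}xs\|<\|x\|$.*
2. *A neighbour of a vertex of $W_s$ lies in $W_s$ or is adjacent to $v$.*
3. *Every vertex outside $\Gamma$ lies in $W_t$ for some letter $t$.*
4. *If $x\in\Gamma^e$ does not commute with $s$, then $s^Nxs^{-N}\in W_s$ for all $N>\|x\|$.*
5. *If a generator $u$ does not commute with $v$, then no vertex of $W_s$ commutes with $u$ or with a vertex of $W_u$.*

*Proof.* (1) The conjugators of $x$ form a left coset of $\langle\operatorname{st}(\pi(x))\rangle$. Suppose only some of them begin with $s$. Then there are conjugators $g$ and $gt$, with $t$ a letter commuting with $\pi(x)$, such that $gt$ begins with $s$ and $g$ does not. By (F1), right multiplication by $t$ creates a new first letter only when $t$ itself can be swapped to the front. So $t=s$, and $s$ commutes with $g$. Hence $s$ commutes with $x$, a contradiction.

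(2) A neighbour $y$ of $x\in W_s$ shares a conjugator with $x$, and this conjugator begins with $s$. So $y\in W_s$ or $y$ commutes with $v$. Also $y\ne v$, because $x$ does not commute with $v$.

(3) Write a shortest conjugator of $x$ as a reduced word $tg$. If $x$ commuted with $t$, then $g$ would be a shorter conjugator.

(4) If $g$ has length less than $N$, then $s^Ng$ begins with $s$, by (F1).

(5) The first claim follows from (1) and (2). Commuting vertices of $W_s$ and $W_u$ would have a common conjugator beginning with both $s$ and $u$, which (F1) forbids. ∎

For non-commuting generators $u,v$, let $L(u,v)$ be the set of their common neighbours in $\Gamma$. If $\Gamma$ has no induced square, this set is a clique, possibly empty.

**Lemma 2.** *Suppose $\Gamma$ has no induced square.*

1. *A vertex of $\Gamma^e$ that commutes with two non-commuting generators $u,v$ lies in $L(u,v)$.*
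2. *The common neighbours of two non-commuting vertices $x,y\in\Gamma^e$ lie in a single conjugate of some $L(u,v)$.*
3. *If $\Gamma$ has no cycle of length less than 5, then neither has $\Gamma^e$.*

*Proof.* (1) By (F2) and (F1), the vertex lies in $\langle\operatorname{st}(u)\rangle\cap\langle\operatorname{st}(v)\rangle=\langle L(u,v)\rangle$. This subgroup is abelian, so abelianising $A(\Gamma)$ shows that the vertex belongs to $L(u,v)$.

(2) Conjugate so that $x$ is a generator $u$ and, subject to this, $\|y\|$ is least. If $y\in\Gamma$, apply (1). Otherwise $y\in W_s$ for some $s=v^{\pm1}$. By minimality and Lemma 1(1), $v$ does not commute with $u$. A common neighbour of $u$ and $y$ lies outside $W_s$ by Lemma 1(5), so it is adjacent to $v$ by Lemma 1(2). Now apply (1).

(3) A triangle in $\Gamma^e$ would project under $\pi$ to a triangle in $\Gamma$. So opposite vertices of a 4-cycle in $\Gamma^e$ would not commute. This contradicts (2), since each $L(u,v)$ has at most one element. ∎

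## 3. Atomic graphs

Call a subgraph $F\subset\Gamma^e$ *tight* if it misses $W_v\cup W_{v^{-1}}$ for every $v\in F\cap\Gamma$.

**Lemma 3.** *Let $F\subset\Gamma^e$ be a finite induced atomic subgraph and $e$ an edge of $F$. Some conjugation moves $e$ into $\Gamma$ and makes $F$ tight.*

*Proof.* Conjugate so that $e\subset\Gamma$ and, subject to this, $\sum_{x\in F}\|x\|$ is least. Suppose $F$ meets $W_s$, where $s=v^{\pm1}$ and $v\in F\cap\Gamma$.

The vertices of $F$ that do not commute with $v$ form a connected graph, so they all lie in $W_s$ by Lemma 1(2). By Lemma 1(1), none of them is an end of $e$, and the map $x\mapsto s^{-1}xs$ lowers $\|x\|$ for each of them. This map fixes the rest of $F$, including $e$. That contradicts minimality. ∎

Let $H$ be a set of vertices of $\Gamma$. An *$H$-ear* is a path in $\Gamma^e$ of length at least 2 whose ends lie in $H$ and whose other vertices do not. Paths have no repeated vertices, but need not be induced.

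**Lemma 4.** *Let $\Gamma$ be atomic, and let $P$ be an $H$-ear that misses $W_v\cup W_{v^{-1}}$ for every $v\in H$. Then either $P\subset\Gamma$, or $\Gamma$ contains a strictly shorter $H$-ear.*

*Proof.* Suppose $P=(x_0,\dots,x_m)$ is not contained in $\Gamma$. Then it meets some $W_s$, where $s=v^{\pm1}$ and necessarily $v\notin H$. The ends of $P$ lie in $\Gamma$, hence outside $W_s$.

Let $x_{i+1},\dots,x_{j-1}$ be a maximal run of consecutive vertices in $W_s$. By Lemma 1(2), both $x_i$ and $x_j$ are adjacent to $v$. Thus $v,x_i,\dots,x_j$ is a cycle, and Lemma 2(3) shows that the run has at least two vertices.

Replace the run by the single vertex $v$. If $v$ now occurs twice, cut out the loop between its two occurrences. The result is a shorter path with the same ends. It passes through $v\notin H$, so it is an $H$-ear. Its vertices lie in $P\cup\Gamma$, so it again satisfies the hypothesis. Repeat until the ear lies in $\Gamma$. ∎

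**Proposition 5.** *Let $\Delta,\Gamma$ be atomic, and let $\varphi:\Delta\to\Gamma^e$ and $\psi:\Gamma\to\Delta^e$ be embeddings. Then $\varphi(\Delta)$ is a conjugate of $\Gamma$.*

*Proof.* We first note that ears exist. An atomic graph has no cut vertex $v$: the complement of $\operatorname{st}(v)$ is connected, and every neighbour of $v$ has a neighbour in that complement. So if $H$ is a proper set of at least two vertices, each component of its complement has at least two neighbours in $H$. The graph therefore contains an $H$-ear.

Let $\Gamma_0,\Gamma_1,\Gamma_2,\dots$ be the sequence $\Delta,\Gamma,\Delta,\dots$, and pick an edge $e_0$ of $\Gamma_0$. Using Lemma 3, choose successively embeddings $\varphi_i:\Gamma_i\to\Gamma_{i+1}^e$, conjugate alternately to $\varphi$ and $\psi$, such that

$$e_{i+1}:=\varphi_i(e_i)\subset\Gamma_{i+1}\qquad\text{and}\qquad\varphi_i(\Gamma_i)\text{ is tight.}$$

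A *thread* is a sequence $(H_i)_{i\ge k}$, for some $k$, of vertex sets $H_i\subset\Gamma_i$ with $\varphi_i(H_i)=H_{i+1}$. All its terms have the same size, which is at most $|\Gamma|$. Choose a thread of largest size. This size is at least 2, because $(e_i)$ is a thread.

Suppose $H_i\ne\Gamma_i$ for some $i\ge k$. Among all $j\ge k$ and all $H_j$-ears contained in $\Gamma_j$, choose a shortest ear $P_j$. Its image $P_{j+1}=\varphi_j(P_j)$ is an $H_{j+1}$-ear of the same length. Since $H_{j+1}\subset\varphi_j(\Gamma_j)\cap\Gamma_{j+1}$, tightness lets us apply Lemma 4. There is no shorter ear in $\Gamma_{j+1}$, so $P_{j+1}\subset\Gamma_{j+1}$.

Repeating this step gives ears $P_i\subset\Gamma_i$ with $\varphi_i(P_i)=P_{i+1}$ for all $i\ge j$. Then $(H_i\cup P_i)_{i\ge j}$ is a larger thread, a contradiction.

Hence $\varphi_i(\Gamma_i)=\Gamma_{i+1}$ for all $i\ge k$. Take $i$ even. ∎

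**Proof of (a) and (b) for atomic graphs.** By Proposition 5, (E) holds if and only if $\Delta\cong\Gamma$. By (Q1), the same is true of (Q). The last assertion of (b) is Proposition 5 itself. ∎

Taking $\Delta=\Gamma$ in Proposition 5 also recovers the rigidity theorem for self-embeddings [CR, Theorem 6].

## 4. Triangle-built graphs and $n$-trees

**Lemma 6 (gluing).** *Suppose $\Gamma$ has no induced square. Let $L=L(u,v)$, and let $X,Y\subset\Gamma^e$ be finite sets containing $L$. After applying to $X$ and to $Y$ suitable conjugations that fix $L$ pointwise, the sets $X\setminus L$ and $Y\setminus L$ are disjoint and no edge joins them.*

*Proof.* Let $x\in X\setminus L$. For large $M$, the vertex $v^Mxv^{-M}$ does not commute with $u$. This follows from Lemma 2(1) if $x$ commutes with $v$, and from Lemma 1(4),(5) otherwise.

Fix $M$ that works for all such $x$. By Lemma 1(4), conjugation by $u^Nv^M$ moves $X\setminus L$ into $W_u$ for large $N$, and it fixes $L$. In the same way, move $Y\setminus L$ into $W_v$. Now apply Lemma 1(5). ∎

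### Triangle-built graphs

We recall why a connected triangle-built graph has a vertex adjacent to all the others (cf. [D]). Take $v$ of largest valence. If it is not adjacent to all the others, there is an induced path $v,w,x$. Comparing valences gives a vertex $y\in\operatorname{st}(v)\setminus\operatorname{st}(w)$. Then $y,v,w,x$ induce a path or a square, which is forbidden.

Splitting off all vertices that are adjacent to all the others, we can therefore write any triangle-built graph as a join $K_m*\Lambda$, with $m\ge0$ and $\Lambda$ empty or disconnected.

**Proof of (a) for triangle-built graphs.** By symmetry it suffices to show that (Q) implies $\Delta<\Gamma^e$. We use induction on $|\Delta|$.

By (Q2), the decompositions above have the form $\Delta=K_m*\Delta'$ and $\Gamma=K_m*\Gamma'$, with $A(\Delta')$ quasi-isometric to $A(\Gamma')$. Since $\Gamma^e=K_m*(\Gamma')^e$, we need only embed $\Delta'$ in $(\Gamma')^e$. If either of $\Delta',\Gamma'$ is empty then both are, so assume that both are disconnected.

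Each component of $\Delta'$ embeds in $(\Gamma')^e$. This is trivial for a single vertex, and otherwise follows from (Q3) and induction. Choose $u,v$ in different components of $\Gamma'$, so that $L(u,v)=\varnothing$. Lemma 6 combines the embeddings, one at a time, into an embedding of $\Delta'$. ∎

### $n$-trees

We recall the setting of [BJN, §2]. In an $n$-tree $K$, a *simplex* is an $(n+1)$-clique. Every $n$-clique lies in a simplex, and is called a *spine* if it lies in at least two. The graph $K$ has a proper colouring by $1,\dots,n+1$, unique up to permuting the colours.

The labelled tree $T(K)$ has two kinds of vertices:

* the spines, each labelled by the colour it misses;
* the simplices that contain at least two spines, each labelled $f$.

Its edges record containment. It is empty exactly when $K$ is a single simplex.

A *weak covering* is a surjective label-preserving graph homomorphism that maps the edges at each vertex onto the edges at its image. Two labelled graphs are *bisimilar* if they weakly cover a common graph.

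**(Q4)** *Two $n$-trees $\Delta,\Gamma$ satisfy (Q) if and only if $T(\Delta)$ and $T(\Gamma)$ are bisimilar after a permutation of the colours of $\Delta$.*

A single simplex has group $\mathbb Z^{n+1}$ and forms a class by itself.

Every spine $\sigma$ has the form $L(u,v)$. Indeed, take distinct simplices $\sigma\cup\{u\}$ and $\sigma\cup\{v\}$. Then $u$ and $v$ have the same colour, so they are not adjacent. The clique $L(u,v)\supset\sigma$ misses that colour, so it equals $\sigma$.

**Proposition 7.** *For $n$-trees $\Delta$ and $\Gamma$, we have $\Delta<\Gamma^e$ if and only if, after a permutation of the colours of $\Delta$, there is a label-preserving homomorphism $h:T(\Delta)\to T(\Gamma)$.*

*Proof.* Both conditions hold if $\Delta$ is a single simplex, so assume it is not. Then every simplex of $\Delta$ contains a spine.

Suppose $h$ exists. If a simplex $\tau$ contains only one spine $\sigma$, let $h(\tau)$ be any simplex of $\Gamma$ containing $h(\sigma)$. Now $h$ is defined on all spines and simplices, and it preserves containment. Colour $\Gamma^e$ by means of $\pi$.

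We show by induction that each $n$-tree $K\subset\Delta$ arising in the construction of $\Delta$ has a colour-preserving embedding in $\Gamma^e$ that takes each simplex $\tau$ onto a conjugate of $h(\tau)$. This is clear for a single simplex.

Suppose $K$ is obtained by gluing $K'$ and $K''$ along $\sigma$. Choose simplices $\tau'\subset K'$ and $\tau''\subset K''$ containing $\sigma$; they show that $\sigma$ is a spine of $\Delta$. Conjugate the embeddings of $K'$ and $K''$ so that they take $\tau'$ onto $h(\tau')$ and $\tau''$ onto $h(\tau'')$. Both then restrict to the colour-preserving bijection $\sigma\to h(\sigma)$. Lemma 6, with $L=h(\sigma)$, combines them into the required embedding of $K$.

Conversely, let $\varphi:\Delta\to\Gamma^e$ be an embedding. The map $\pi\varphi$ takes edges to edges. So it takes simplices to simplices, and it preserves colours after a permutation. By Lemma 2(2), it takes each spine to an $n$-clique inside some $L(u,v)$, and such a clique is a spine. Distinct spines of one simplex have distinct images. Hence $\pi\varphi$ induces the required $h$. ∎

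**Proof of (a) for $n$-trees.** Assume (Q). By symmetry it suffices to show $\Delta<\Gamma^e$, and we may assume that $\Delta$ is not a single simplex. After permuting colours, (Q4) gives weak coverings $\alpha:T(\Delta)\to R$ and $\beta:T(\Gamma)\to R$.

Choose a root $z$ of the tree $T(\Delta)$ and a vertex $h(z)\in\beta^{-1}(\alpha(z))$. Since $\beta$ is a weak covering, we can extend $h$ away from the root, one edge at a time, so that $\beta h=\alpha$. Then $h$ preserves labels, and Proposition 7 gives $\Delta<\Gamma^e$. ∎

**Proof of (b) for $1$-trees.** For a $1$-tree $K$, the tree $T(K)$ is empty, is a single vertex, or has an edge. In the last case it weakly covers the path labelled $1,f,2$. So, by (Q4), each of the three cases is a single quasi-isometry class. By Proposition 7, (E) gives homomorphisms in both directions between $T(\Delta)$ and $T(\Gamma)$, so they fall under the same case. ∎

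## 5. Counterexamples: proof of (c)

**Triangle-built graphs.** Let $\Gamma=K_3\sqcup K_1$, with triangle $a,b,c$ and isolated vertex $t$. Let $\Delta=K_3\sqcup K_2$.

The graph $\Gamma$ is an induced subgraph of $\Delta$. The vertices $a,\ b,\ c,\ tat^{-1},\ tbt^{-1}$ induce a copy of $\Delta$ in $\Gamma^e$. So (E) holds. But

$$A(\Delta)=\mathbb Z^3*\mathbb Z^2\qquad\text{and}\qquad A(\Gamma)=\mathbb Z^3*\mathbb Z$$

are not quasi-isometric, by (Q3). The cones $K_1*\Delta$ and $K_1*\Gamma$ are connected and triangle-built. They satisfy (E), and they fail (Q) by (Q2).

**$2$-trees.** Let $\Gamma$ have the four triangles $abc,\ pbc,\ qac,\ rab$. Obtain $\Delta$ by adding a vertex $d$ and the triangle $dpb$. Then $\Gamma$ is an induced subgraph of $\Delta$.

Map $\Delta$ to $\Gamma^e$ by fixing $a,b,c,q,r$ and sending

$$p\mapsto pap^{-1},\qquad d\mapsto prp^{-1}.$$

These two images lie in $W_p$, so by Lemma 1(5) they commute with none of $a,q,r$. Both commute with $b$, only the first commutes with $c$, and they commute with each other. So the map is an embedding, and (E) holds.

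A weak covering preserves the set of labels on the neighbours of a vertex. The only $f$-vertex of $T(\Gamma)$ is $abc$, and its neighbours carry three different labels. In $T(\Delta)$, the $f$-vertex $pbc$ has just two neighbours, $bc$ and $pb$. So the two trees are not bisimilar under any permutation of colours, and (Q) fails by (Q4).

**$n$-trees with $n>2$.** Join both of these $2$-trees with $K_{n-2}$. This gives $n$-trees, preserves (E), and leaves the labelled trees unchanged. ∎

**Remark.** For triangle-built graphs, [CR] gives an argument only for (Q) ⇒ (E). For $n$-trees, the proof of [CR, Lemma 3] assumes that a subtree of a tree bisimilar to $T(\Gamma)$ is bisimilar to a subtree of $T(\Gamma)$. This fails for the tree $T(\Delta)$ above. By Proposition 7, condition (E) detects only the existence of homomorphisms in both directions, which is weaker than bisimilarity.

## References

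[BBP] S. Bader, O. Bensaid, H. Petyt, *Quasiisometric embeddings between right-angled Artin groups: rigidity*, arXiv:2605.12300 (2026).

[BJN] J. Behrstock, T. Januszkiewicz, W. Neumann, *Quasi-isometric classification of some high dimensional right-angled Artin groups*, Groups Geom. Dyn. 4 (2010), 681–692.

[BKS] M. Bestvina, B. Kleiner, M. Sageev, *The asymptotic geometry of right-angled Artin groups, I*, Geom. Topol. 12 (2008), 1653–1699.

[CR] M. Casals-Ruiz, *Embeddability and quasi-isometric classification of partially commutative groups*, Algebr. Geom. Topol. 16 (2016), 597–620. Statements and numbering refer to arXiv:1803.00416.

[D] C. Droms, *Subgroups of graph groups*, J. Algebra 110 (1987), 519–522.

[H] J. Huang, *Quasi-isometric classification of right-angled Artin groups, I: The finite out case*, Geom. Topol. 21 (2017), 3467–3537.

[HM] S. Hermiller, J. Meier, *Algorithms and geometry for graph products of groups*, J. Algebra 171 (1995), 230–257.

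[KK] S.-h. Kim, T. Koberda, *Embedability between right-angled Artin groups*, Geom. Topol. 17 (2013), 493–530.

[KKL] M. Kapovich, B. Kleiner, B. Leeb, *Quasi-isometries and the de Rham decomposition*, Topology 37 (1998), 1193–1211.

[PW] P. Papasoglu, K. Whyte, *Quasi-isometries between groups with infinitely many ends*, Comment. Math. Helv. 77 (2002), 133–144.

[S] H. Servatius, *Automorphisms of graph groups*, J. Algebra 126 (1989), 34–60.
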